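\documentclass[a4paper,10pt,pre]{revtex4}
\usepackage{amsmath,amssymb,mathtools}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\B}{\mathsf{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{On the Euclidean matching problem on the circumference: exact solution for all exponents, monotonicity and non-Gaussian correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the random Euclidean bipartite matching problem on the circumference, in the thermodynamic limit, for every cost exponent $p\ge1$. Exact solutions were available for $p=2$ and for the minimax problem $p=\infty$. The distribution of the optimal cost, the distribution of the displacement and the correlation functions are all expressed through one Schr\"odinger equation with a complex potential. We prove that the variance of the displacement decreases strictly for $1\le p\le2$ and increases strictly for $p\ge2$. We also obtain in closed form, for all $p$, the short-distance amplitude of the correlation function of the sign of the displacement. The optimal map is a Gaussian process only for $p=2$.
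\end{abstract}
\maketitle

\section{Introduction}

Given two sets of $N$ vertices and a weight on each edge between them, the assignment problem asks for the perfect matching of least total weight. When the vertices are random points and the weight is the $p$-th power of their distance, one speaks of the Euclidean bipartite matching problem \cite{MP}. In one dimension and for $p\geq1$ there is an optimal matching that preserves the order of the points. On the interval this determines the matching, and the average cost is known for all such $p$, even at finite $N$ \cite{Selberg}. On the circumference the order determines the matching only up to a cyclic shift \cite{BCS,Delon}. The shift depends on $p$ and on the whole instance, and this is the difficulty that we address.

We work with the grid--Poisson problem. The points $x_i=\frac{2i-1}{2N}$, $i=1,\dots,N$, are matched to $N$ independent uniform points $y_j$ on the circumference of unit length, with geodesic distance $d$. The rescaled optimal cost is
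\begin{equation}
\mathfrak e_{p}^{(N)}\coloneqq N^{\frac p2-1}\min_{\chi}\sum_{i=1}^N d(x_i,y_{\chi(i)})^p ,
\end{equation}
where $\chi$ runs over the permutations. For $p=\infty$ the largest distance is minimised instead. As $N\to\infty$, the signed displacement in the ordered optimal matching, multiplied by $\sqrt N$, converges to a field $m_p(t)$, and the cost converges to $\mathfrak e_p=\int_0^1|m_p|^p\dd t$. Denoting the average over instances by $\av{\bullet}$, we set
\begin{equation}
c_p\coloneqq\av{m_p(0)^2},\qquad \sigma_p(t)\coloneqq\sgn m_p(t),\qquad S_p(\tau)\coloneqq\av{\sigma_p(0)\sigma_p(\tau)} .
\end{equation}

Boniolo, Caracciolo and Sportiello \cite{BCS} solved the case $p=2$, and asked for an explanation of the small variation of $S_p$ with $p$ in their simulations. Caracciolo and Sicuro \cite{CS} solved the case $p=\infty$. They found the correlation function $c_p-\phi(\tau)$, where $\phi(\tau)=\frac12\tau(1-\tau)$, with
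\begin{equation}\label{known}
c_2=\frac1{12}=0.0833\dots,\qquad c_\infty=\frac12-\frac{\pi^2}{24}=0.0887\dots
\end{equation}
For other exponents they estimated $c_p$ and the distribution of the cost numerically. Taking $m_p$ to be Gaussian, they also wrote a formula equivalent to
\begin{equation}\label{gauss}
S_p(\tau)=\frac2\pi\arcsin\left(1-\frac{\phi(\tau)}{c_p}\right).
\end{equation}
Later work treated finite-size corrections and negative exponents \cite{CDS}, and proved a limit theorem for $p=1$ with the limit law in variational form \cite{HKM}. We know of no formula for the cost or for $c_p$ at general $p$.

We will prove three results. To state them, let $1\le p<\infty$ and let $\psi_k$ be the bounded solution of
\begin{equation}\label{ode}
\psi_k''(x)=\left(1+ikx^{p-1}\right)\psi_k(x),\quad x\ge0,\quad\psi_k(0)=1,
\qquad w_k\coloneqq-\psi_k'(0),\quad \Psi(k)\coloneqq\re w_k .
\end{equation}

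\emph{(i) Exact solution} (Section~\ref{sec:exact}). For every $1\le p<\infty$,
\begin{align}
\av{\mathfrak e_p}&=\frac{\Gamma(1+\frac p2)}{2^{p/2}}\left[1-\frac{2^{p+1}}{\pi\Gamma(p)}\int_0^\infty\frac{\ln\Psi(k)}{k^2}\,\dd k\right],\label{cost}\\
c_p&=\frac12+\frac4\pi\int_0^\infty\frac{\dd k}{k\Psi(k)}\,\im\int_0^\infty x\,\psi_k(x)^2\,\dd x .\label{cp}
\end{align}
The full distributions of $m_p(t)$ and of $\mathfrak e_p$ are given by Eqs.~\eqref{law} and \eqref{costlaw}.

\emph{(ii) Monotonicity} (Section~\ref{sec:mono}). For every $r\ge1$, the moment $\av{|m_p(t)|^r}$ is strictly decreasing in $p$ on $[1,r]$ and strictly increasing on $[r,\infty]$. In particular $c_p$ decreases from $c_1=\frac32-\sqrt2$ to $c_2$, and then increases to $c_\infty$.

\emph{(iii) Sign correlations} (Section~\ref{sec:sign}). For finite $p$ the function $S_p$ is determined by Eq.~\eqref{stieltjes}. For all $1\le p\le\infty$,
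\begin{equation}\label{amp}
S_p(\tau)=1-\frac{4(p+1)}{\pi}\tan\left(\frac{\pi}{2(p+1)}\right)\sqrt\tau+o(\sqrt\tau),\qquad\tau\to0,
\end{equation}
where the coefficient of $\sqrt\tau$ is read as its limit, $-2$, at $p=\infty$. The field $m_p$ is Gaussian only for $p=2$, and Eq.~\eqref{gauss} is false for $1\le p<2$ and for $3\le p\le\infty$.

Our tools come from the theory of homogeneous functionals of Brownian motion. Their excursion description is due to Biane and Yor \cite{BY}, and their fluctuation theory has been used in persistence problems \cite{Isozaki,BBT}. The integral in Eq.~\eqref{cost} is of the type found by Baxter and Donsker for the maximum of a L\'evy process \cite{BD}. For $p=1$ the shift is minus the median of a Brownian bridge, whose law is also accessible through the quantile identities of Ref.~\cite{BChY}. The standard facts that we use are stated in Appendix~\ref{app:facts}.

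\section{The optimal map on the circumference}

Let $\B$ be a standard Brownian bridge, extended periodically. The limiting field is \cite{BCS,CS}
\begin{equation}\label{field}
m_p(t)=\B(t)+\lambda_p,\qquad \lambda_p\coloneqq\operatorname*{argmin}_{\lambda\in\mathbb R}\|\B+\lambda\|_{L^p[0,1]} .
\end{equation}
Appendix~\ref{app:limit} proves this convergence, together with that of the moments, for all $1\le p\le\infty$.

For finite $p$ and a path $\omega$ of duration $\zeta$, we define
\begin{equation}
A(\omega)\coloneqq\frac12\int_0^\zeta f(\omega(t))\,\dd t,\qquad f(x)\coloneqq\sgn(x)|x|^{p-1},\qquad
\beta\coloneqq\frac{p+1}2,\qquad\gamma\coloneqq\frac1{p+1}.
\end{equation}
Dilating time by $T$ and space by $\sqrt T$ multiplies $A$ by $T^\beta$. Almost surely all level sets of $\B$ have zero measure. Hence $x\mapsto A(\B+x)$ is continuous and nondecreasing, and it is strictly increasing as long as $\B+x$ takes both signs. Its unique zero is $\lambda_p$, so that
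\begin{equation}\label{key}
\lambda_p>x\iff A(\B+x)<0 .
\end{equation}
This equivalence lets us find the law of $\lambda_p$ without solving the optimality condition. For $p=\infty$ we have $\lambda_\infty=-\frac12(\max\B+\min\B)$.

The process $\B(u+\cdot)-\B(u)$ is again a Brownian bridge, and its optimal field is $m_p(u+\cdot)$. Thus $m_p$ is stationary, and $m_p(t)$ has the law of $m_p(0)=\lambda_p$. This law is symmetric. It has no atoms, because $\Pr(\lambda_p=x)$ is the mean measure of $\{t:m_p(t)=x\}$. Stationarity also gives
\begin{equation}\label{stat}
\av{\mathfrak e_p}=\av{|\lambda_p|^p},\qquad
\av{m_p(t)m_p(t+\tau)}=c_p-\tfrac12\av{\B(\tau)^2}=c_p-\phi(\tau).
\end{equation}

\section{Optimal cost and correlation function for general $p$}\label{sec:exact}

Let $\PP_{x,y}$ be the measure on paths from $x$ to $y$ obtained by multiplying the law of the Brownian bridge of duration $T$ by the heat kernel and integrating over $T>0$. Let $n$ be It\^o's measure on excursions $e$ from $0$, and put $\nu(F)\coloneqq n\big(\e^{-\zeta/2}F(|e|)\big)$. With $G(e)\coloneqq\int_0^\zeta e(t)^{r-1}\dd t$, $r\ge1$, Eqs.~\eqref{FK} and \eqref{lower} give
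\begin{equation}\label{Psi}
\Psi(k)=1+\nu(1-\cos kA)\ge\tfrac12\kappa_pk^\gamma,\qquad
\int_0^\infty x^{r-1}\psi_k(x)^2\,\dd x=\tfrac12\,\nu\big(G\e^{-ikA}\big),
\end{equation}
where $\kappa_p>0$ is continuous in $p$.

Let $Z$ be a standard Gaussian variable independent of $\B$. The density of $T=Z^2$ is $(2\pi T)^{-1/2}\e^{-T/2}$, that is, the diagonal heat kernel times $\e^{-T/2}$. Fix $x>0$. By Eq.~\eqref{key}, $|Z|\lambda_p>x$ exactly when the loop $x+\sqrt T\,\B(\cdot/T)$ has $A<0$. Such a loop must visit $0$, and so
\begin{equation}
\Pr(|Z|\lambda_p>x)=\PP_{x,x}\big(\e^{-\zeta/2};\ \text{$\omega$ visits $0$},\ A<0\big).
\end{equation}
By Eq.~\eqref{FK}, the distribution of $A$ on the loops that visit $0$, weighted by $\e^{-\zeta/2}$, has mass $\e^{-2x}$ and Fourier transform $\psi_k(x)^2/\Psi(k)$. It has no atom at $0$, since $\lambda_p$ has no atoms. We insert
\begin{equation}\label{sine}
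\sgn A=\frac2\pi\int_0^\infty\frac{\sin kA}{k}\,\dd k ,
\end{equation}
whose partial integrals are uniformly bounded. By the symmetry of $\lambda_p$, we obtain
\begin{equation}\label{law}
\Pr\big(|Z\lambda_p|>x\big)=\e^{-2x}+\frac2\pi\int_0^\infty\frac{\im\psi_k(x)^2}{k\,\Psi(k)}\,\dd k .
\end{equation}
Integration against $rx^{r-1}\dd x$ gives the moments, which determine the law of the sub-Gaussian variable $\lambda_p$:
\begin{equation}\label{mom}
\av{|Z|^r}\av{|\lambda_p|^r}=\frac{\Gamma(r+1)}{2^r}+\frac{2r}\pi\int_0^\infty\frac{\dd k}{k\Psi(k)}\,\im\int_0^\infty x^{r-1}\psi_k(x)^2\,\dd x .
\end{equation}
The integrals can be exchanged by Eq.~\eqref{Psi} and the bound $\nu(G|\sin kA|)\le\min\{\nu(G),k\,\nu(GA)\}$.

For $r=2$ this is Eq.~\eqref{cp}. For $r=p$, Eq.~\eqref{wronsk} gives $\partial_kw_k=i\int_0^\infty x^{p-1}\psi_k^2\,\dd x$, so the imaginary part in Eq.~\eqref{mom} equals $-\Psi'(k)$. We may integrate by parts, because $\ln\Psi$ is $O(k^2)$ at $0$ and $O(\ln k)$ at infinity. Since $\av{|Z|^p}=2^{p/2}\Gamma(\frac{p+1}2)/\sqrt\pi$, Eq.~\eqref{stat} and the duplication formula yield Eq.~\eqref{cost}.

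We turn to the distribution of the cost. For $s>0$ let $\hat w_{s,k}$ be defined as $w_k$ in Eq.~\eqref{ode}, but with the potential $1+sx^p+ikx^{p-1}$. For a bridge $\omega$ of duration $T$, let $V(\omega)=\frac s2\int_0^T|\omega|^p\dd t$. The function $x\mapsto V(\omega+x)$ is convex, with derivative $sp\,A(\omega+x)$. Its minimum $V_*$ is distributed as $\frac s2T^{1+p/2}\mathfrak e_p$. The minimum is attained in $J=[-\max\omega,-\min\omega]$, which is the set of $x$ for which $\omega+x$ visits $0$. Computing the total variation of $\e^{-V(\omega+x)}$ over $J$, we find
\begin{equation}\label{tv}
\e^{-V_*}=\frac{\e^{-V(\omega-\max\omega)}+\e^{-V(\omega-\min\omega)}}2+\frac{sp}2\int_J|A(\omega+x)|\,\e^{-V(\omega+x)}\,\dd x .
\end{equation}
By Vervaat's theorem, $\omega-\min\omega$ and $\max\omega-\omega$ are cyclic shifts of Brownian excursions. Averaging Eq.~\eqref{tv} and using the first formula in Eq.~\eqref{FK}, we get
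\begin{equation}
\int_0^\infty\frac{1-\e^{-T/2}\av{\e^{-V_*}}}{\sqrt{2\pi T^3}}\,\dd T=\hat w_{s,0}-\frac{sp}2\Lambda(|A|),\qquad
\Lambda(F)\coloneqq\int_{\mathbb R}\dd x\,\PP_{x,x}\left(\frac{\e^{-\zeta/2-V}}{\zeta}F;\ \text{$\omega$ visits $0$}\right).
\end{equation}
The measure $\Lambda$ is invariant under cyclic shifts of time. Against a shift-invariant functional we can therefore replace $A/\zeta$ by $f(x)/2$. This shows that $\Lambda(|A|)\le\int_0^\infty x^{p-1}\e^{-2x}\dd x<\infty$. With Eqs.~\eqref{FK} and \eqref{wronsk}, it also shows that
\begin{equation}
\partial_k\Lambda(1-\cos kA)=\Lambda(A\sin kA)=\partial_k\ln\re\hat w_{s,k}.
\end{equation}
Finally $|A|=\frac2\pi\int_0^\infty(1-\cos kA)k^{-2}\dd k$, and so
\begin{equation}\label{costlaw}
\int_0^\infty\frac{1-\e^{-T/2}\big\langle\e^{-\frac s2T^{1+p/2}\mathfrak e_p}\big\rangle}{\sqrt{2\pi T^3}}\,\dd T
=\hat w_{s,0}-\frac{sp}\pi\int_0^\infty\ln\frac{\re\hat w_{s,k}}{\hat w_{s,0}}\,\frac{\dd k}{k^2}.
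\end{equation}
This identity determines the law of $\mathfrak e_p$. Indeed, subtract $1$ and integrate against $s^{-\theta-1}\dd s$, with $\frac1{p+2}<\theta<1$. The left side becomes $\av{\mathfrak e_p^\theta}$ times an explicit positive constant.

Three exponents lead to classical special functions. For $p=1$ we have $w_k=\sqrt{1+ik}$ and $\psi_k=\e^{-w_kx}$. Substituting $k=\sinh u$, so that $\Psi=\cosh\frac u2$, we find
\begin{equation}
\int_0^\infty\frac{\ln\Psi}{k^2}\,\dd k=\frac12\int_0^\infty\frac{\dd u}{1+\cosh u}=\frac12,\qquad
\int_0^\infty\frac{\dd k}{(1+k^2)\Psi}=\int_0^\infty\frac{\dd u}{\cosh u\cosh\frac u2}=\pi(\sqrt2-1).
\end{equation}
Equations~\eqref{cost} and \eqref{cp} then read
\begin{equation}\label{p1}
\av{\mathfrak e_1}=\frac{\pi-2}{\sqrt{8\pi}},\qquad c_1=\frac32-\sqrt2=0.0857\dots
\end{equation}
Moreover $\hat w_{s,k}=-s^{1/3}\Ai'(\xi)/\Ai(\xi)$, with $\xi=(1+ik)s^{-2/3}$. Hence Eq.~\eqref{costlaw} is an explicit transform of the null distribution of the circular transport test of Ref.~\cite{HKM}.

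The case $p=2$ provides a check. The Wronskian of the Airy functions gives $\Psi(k)=|U(ik)|^{-2}$, where
\begin{equation}
U(z)=2\sqrt\pi\,z^{-1/6}\e^{2/(3z)}\Ai(z^{-2/3})=1-\tfrac5{48}z+O(z^2)
\end{equation}
has no zeros in the right half-plane. The Poisson formula for $\ln|U|$ gives $\int_0^\infty k^{-2}\ln\Psi\,\dd k=\frac{5\pi}{48}$. Equation~\eqref{cost} thus returns the known value $\av{\mathfrak e_2}=\frac1{12}$.

For $p=3$, $\psi_k$ is a parabolic cylinder function, and $(\psi_k'^2-(1+ikx^2)\psi_k^2)'=-2ikx\psi_k^2$. Both $\av{\mathfrak e_3}$ and $c_3$ are then single integrals of Gamma functions:
\begin{equation}
w_k=2(ik)^{1/4}\,\frac{\Gamma\big(\frac34+\frac1{4\sqrt{ik}}\big)}{\Gamma\big(\frac14+\frac1{4\sqrt{ik}}\big)},\qquad
c_3=\frac12-\frac2\pi\int_0^\infty\frac{\re (w_k^2)-1}{k^2\re w_k}\,\dd k .
\end{equation}

\section{Dependence on the exponent}\label{sec:mono}

We now prove (ii). The derivative in $p$ of a moment will be written as an average over pairs of excursions, in which a nonnegative kernel multiplies a covariance of known sign.

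Fix $r\ge1$ and let $p$ vary in a compact subset of $[1,\infty)$. By Eqs.~\eqref{Psi} and \eqref{mom} and dominated convergence,
\begin{equation}\label{R}
\av{|Z|^r}\av{|\lambda_p|^r}=\frac{\Gamma(r+1)}{2^r}-\frac r\pi\lim_{\varepsilon\downarrow0}R_\varepsilon(p),\qquad
R_\varepsilon(p)\coloneqq\int_0^\infty\e^{-\varepsilon k^2}\frac{\nu(G\sin kA)}{k\,\Psi(k)}\,\dd k .
\end{equation}
The measure $\nu$ and the functional $G$ do not depend on $p$. For a positive excursion $e$ we introduce
\begin{equation}
\fa\coloneqq\frac GA=\frac{2\int e^{r-1}\dd t}{\int e^{p-1}\dd t},\qquad
\fb\coloneqq\frac{\partial_pA}{A}=\frac{\int e^{p-1}\ln e\,\dd t}{\int e^{p-1}\dd t}.
\end{equation}
For an excursion of unit duration, $\int_0^1\ln e\,\dd t\le\fb\le\ln\max e$, and both bounds have all moments. By scaling, the products of $1+|\fb|$ with $A$, $G$ and $GA$ are dominated by a $\nu$-integrable function, uniformly in $p$. We can therefore differentiate under the integrals:
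\begin{equation}
R_\varepsilon'(p)=\int_0^\infty\e^{-\varepsilon k^2}\left[\frac{\nu(A^2\fa\fb\cos kA)}{\Psi}-\frac{\nu(A\fa\sin kA)\,\nu(A\fb\sin kA)}{\Psi^2}\right]\dd k .
\end{equation}
The first numerator is $\partial_k\nu(A\fa\fb\sin kA)$. We integrate it by parts, using $\Psi'(k)=\nu(A\sin kA)$. The term in which the derivative falls on the Gaussian factor is at most
\begin{equation}
\nu(G|\fb|)\int_0^\infty\frac{2\varepsilon k\,\e^{-\varepsilon k^2}}{\Psi(k)}\,\dd k=O(\varepsilon^{\gamma/2})
\end{equation}
in absolute value, uniformly in $p$, by Eq.~\eqref{Psi}. The remaining terms can be symmetrised over two excursions $e$ and $\tilde e$:
\begin{equation}\label{pair}
R_\varepsilon'(p)=\frac\pi4\iint\nu(\dd e)\,\nu(\dd\tilde e)\,A\tilde A\,(\fa-\tilde\fa)(\fb-\tilde\fb)\,
\big[\rho_\varepsilon(A-\tilde A)-\rho_\varepsilon(A+\tilde A)\big]+O(\varepsilon^{\gamma/2}),
\end{equation}
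where
\begin{equation}
\rho_\varepsilon(x)\coloneqq\frac1\pi\int_0^\infty\frac{\e^{-\varepsilon k^2}\cos kx}{\Psi(k)^2}\,\dd k .
\end{equation}

To find the sign of Eq.~\eqref{pair}, we condition on $A=v$ and parametrise the excursion by the fraction $\theta\in[0,1]$ of $A$ accumulated. Under $n$, the absolute value of the excursion becomes $v^\gamma X(\theta)$, where $X$ is a multiple of a positive power of a Bessel bridge and its law does not depend on $v$ (Appendix~\ref{app:facts}). In these variables
\begin{equation}\label{clock}
\frac\zeta2=v^{2\gamma}Y,\quad Y\coloneqq\int_0^1X^{1-p}\dd\theta,\qquad
\fa=2v^{\gamma(r-p)}\int_0^1X^{r-p}\dd\theta,\qquad
\fb=\gamma\ln v+\int_0^1\ln X\,\dd\theta .
\end{equation}
Since $n(|A|\in\dd v)\propto v^{-1-\gamma}\dd v$, the density of $A$ under $\nu$ is
\begin{equation}
\Pi(v)\propto v^{-1-\gamma}\big\langle\e^{-v^{2\gamma}Y}\big\rangle ,
\end{equation}
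which is positive and decreasing. The conditional average $\av{\bullet}_v$ under $\nu$ is the average over $X$ with normalised weight $\e^{-v^{2\gamma}Y}$.

\emph{The kernel is nonnegative.} The function $\e^{-l(\Psi-1)}$, $l>0$, is the characteristic function of a symmetric infinitely divisible law with L\'evy density $\frac l2\Pi(|v|)$. As $\Pi$ decreases, this law is unimodal. The same holds for the mixture with characteristic function
\begin{equation}
\Psi^{-2}=\int_0^\infty l\,\e^{-l}\,\e^{-l(\Psi-1)}\,\dd l .
\end{equation}
The mixture has no atom at $0$, because $\Psi\to\infty$. It therefore has an even density $\rho_0$, nonincreasing on $(0,\infty)$. Its Gaussian convolution $\rho_\varepsilon$ has the same properties, and $\rho_\varepsilon\to\rho_0$ almost everywhere. Hence
\begin{equation}\label{kernel}
\rho_\varepsilon(v-\tilde v)-\rho_\varepsilon(v+\tilde v)\ge0\qquad(v,\tilde v>0,\ \varepsilon\ge0).
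\end{equation}
For $\varepsilon=0$ the inequality is strict on a set of positive measure, since a probability density cannot be constant.

\emph{The covariance has the sign of $r-p$.} Up to factors depending on one variable only, the transition density of the Bessel process is $I_\gamma(xy/t)$. The function $u\mapsto\ln I_\gamma(\e^u)$ is convex, because the series of $I_\gamma$ has positive coefficients. The finite-dimensional densities of $X$ thus satisfy the FKG lattice condition, and they still do after multiplication by one-variable weights. We apply the FKG inequality to Riemann sums of truncated integrands and pass to the limit. This gives
\begin{equation}\label{fkg}
\Cov_v\left(\int_0^1h_1(X)\,\dd\theta,\int_0^1h_2(X)\,\dd\theta\right)\ge0
\end{equation}
for nondecreasing $h_1,h_2$, whenever the covariance exists. The functional $-Y$ is of this form, since $p\ge1$. Consequently, for nondecreasing $h$,
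\begin{equation}
\frac{\dd}{\dd(v^{2\gamma})}\av{\int_0^1h(X)\,\dd\theta}_v=\Cov_v\left(\int_0^1h(X)\,\dd\theta,-Y\right)\ge0 .
\end{equation}
By Eq.~\eqref{clock}, $\av{\fb}_v$ is then strictly increasing in $v$. Likewise $\av{\fa}_v$ is strictly increasing if $p<r$ and strictly decreasing if $p>r$, because its two positive factors move in the same direction. Given $A=v$ and $\tilde A=\tilde v$, the average of $(\fa-\tilde\fa)(\fb-\tilde\fb)$ is
\begin{equation}\label{three}
\Cov_v(\fa,\fb)+\Cov_{\tilde v}(\fa,\fb)+\big(\av{\fa}_v-\av{\fa}_{\tilde v}\big)\big(\av{\fb}_v-\av{\fb}_{\tilde v}\big).
\end{equation}
By Eq.~\eqref{fkg}, each of the first two terms is zero or has the sign of $r-p$. The third has strictly that sign when $v\ne\tilde v$.

We now integrate Eq.~\eqref{pair} over an interval $[p_1,p_2]$ lying on one side of $r$, and let $\varepsilon\downarrow0$. By Eqs.~\eqref{kernel} and \eqref{three} and Fatou's lemma, the limit of $R_\varepsilon(p_2)-R_\varepsilon(p_1)$ is strictly positive if $p_2\le r$ and strictly negative if $p_1\ge r$. With Eq.~\eqref{R}, this proves (ii) for finite $p$. The endpoint $p=\infty$ follows by dominated convergence, since $\lambda_p\to\lambda_\infty$ and $|\lambda_p|\le\max|\B|$.

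Taking $r=2$ and comparing Eqs.~\eqref{known} and \eqref{p1}, we obtain the sharp bounds
\begin{equation}\label{bounds}
\frac1{12}\le c_p\le\frac12-\frac{\pi^2}{24},\qquad1\le p\le\infty ,
\end{equation}
with equality only at $p=2$ and at $p=\infty$, respectively.

\section{Correlation function of the normalised field}\label{sec:sign}

Let $0<\tau<1$. Since $m_p(\tau)-m_p(0)=\B(\tau)$, we have
\begin{equation}
\sigma_p(0)\sigma_p(\tau)=1-\sgn\B(\tau)\,[\sigma_p(\tau)-\sigma_p(0)] .
\end{equation}
The map $\B\mapsto\B(\tau-\cdot)-\B(\tau)$ preserves the law of the bridge, exchanges $\sigma_p(0)$ and $\sigma_p(\tau)$, and reverses the sign of $\B(\tau)$. Moreover $\sigma_p(0)=-\sgn A(\B)$ by Eq.~\eqref{key}. Therefore
\begin{equation}\label{g}
S_p(\tau)=1-2g_p(\tau),\qquad g_p(\tau)\coloneqq\av{\sgn\B(\tau)\,\sgn A(\B)} ,
\end{equation}
and the shift has been eliminated. For $p=\infty$, $\sgn A(\B)$ is replaced by the sign of the excursion of $\B$ of largest height.

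Let $p$ be finite and $z>0$. Denote by $\psi_k^{(z)}$ and $w_k^{(z)}$ the quantities in Eq.~\eqref{ode} for the potential $z+ikx^{p-1}$. Integrating over the total duration $s+t$, we have
\begin{equation}
\int_0^1\frac{g_p(\tau)\,\dd\tau}{(z\tau+1-\tau)^{3/2}}
=\int_0^\infty\!\!\int_0^\infty\frac{\e^{-(zs+t)/2}}{\sqrt{2\pi(s+t)}}\,g_p\left(\frac s{s+t}\right)\dd s\,\dd t .
\end{equation}
On the right, we cut the bridge at time $s$, where it takes the value $x$, and use Eq.~\eqref{sine}. By Eq.~\eqref{FK}, the average of $\e^{-ikA}$ over the two pieces is $\psi_k^{(z)}(x)\psi_k(x)/(\re w_k^{(z)}\re w_k)$ for $x>0$, and the complex conjugate at $-x$. Equation~\eqref{wronsk} evaluates the integral over $x$. For $z\ne1$ the result is
\begin{equation}\label{stieltjes}
\int_0^1\frac{g_p(\tau)\,\dd\tau}{(z\tau+1-\tau)^{3/2}}
=\frac4{\pi(1-z)}\int_0^\infty\frac{\im\big(w^{(z)}_k-w_k\big)}{\re w_k^{(z)}\,\re w_k}\,\frac{\dd k}k .
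\end{equation}
Expanding around $z=1$ gives all the moments of $g_p$, and so determines $S_p$.

To prove Eq.~\eqref{amp}, we single out the excursion of $\B$ that straddles $\tau$. Let it start at time $u$ and last $(1-u)y$. Its sign is uniform and independent of everything else. Averaging over this sign in Eq.~\eqref{g} shows that $g_p(\tau)$ is the probability that this excursion contributes more to $A$, in absolute value, than the rest of the path. Let $A_b,A_b'$ be the values of $A$ on two standard bridges, and $A_e$ its value on a positive standard excursion, all independent. By Eq.~\eqref{straddle},
\begin{equation}\label{gexc}
g_p(\tau)=\frac1{2\pi}\int_0^\tau\frac{\dd u}{\sqrt u\,(1-u)}\int_{\frac{\tau-u}{1-u}}^1\frac{\dd y}{y^{3/2}\sqrt{1-y}}\,
\Pr\left(\Big|\Big(\frac u{1-u}\Big)^{\beta}A_b'+(1-y)^\beta A_b\Big|<y^\beta A_e\right).
\end{equation}

To pass to the limit $\tau\to0$ we need the estimate
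\begin{equation}\label{anti}
\sup_x\Pr(|A_b-x|<\eta)\le C\eta^\delta,\qquad\delta\coloneqq\frac1{\max(1,p-1)}>\gamma .
\end{equation}
For $p=1$ it holds because $A_b$ is uniform, by L\'evy's law. For $p>1$, write $\B(t)=\B^\circ(t)+\xi\,t(1-t)$, with $\xi$ Gaussian and independent of $\B^\circ$, and condition on $\B^\circ$. If $p\ge2$, raising $\xi$ by $h$ raises $A_b$ by at least a constant times $h^{p-1}$. If $1<p<2$, then $\partial_\xi A_b$ is at least a constant times $(\max|\B^\circ|+|\xi|)^{p-2}$. The conditional density of $A_b$ is then at most $C(1+\max|\B^\circ|)^{2-p}$, which has finite mean. In both cases Eq.~\eqref{anti} follows.

The probability in Eq.~\eqref{gexc} is thus at most $\min\{1,C(\frac y{1-y})^{\beta\delta}\}$, with $\beta\delta>\frac12$. Dominated convergence and the substitution $t=\frac y{1-y}$ give
\begin{equation}\label{lim}
\lim_{\tau\to0}\frac{g_p(\tau)}{\sqrt\tau}=\frac1\pi\int_0^\infty\Pr\big(|A_b|<t^\beta A_e\big)\frac{\dd t}{t^{3/2}}
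=\frac2\pi\av{A_e^\gamma}\av{|A_b|^{-\gamma}} .
\end{equation}
This product of moments can be computed exactly. By Eq.~\eqref{FK} and Fourier inversion,
\begin{equation}
\int_0^\infty\frac{\e^{-zT/2}}{\sqrt{2\pi T}}\big\langle\e^{-T^\beta|A_b|}\big\rangle\dd T=\frac2\pi\int_0^\infty\frac{\dd k}{(1+k^2)\re w_k^{(z)}} .
\end{equation}
As $z\downarrow0$ we have $\re w_k^{(z)}\to\kappa_pk^\gamma$, and Eq.~\eqref{lower} provides domination. Hence
\begin{equation}
\sqrt{\frac2\pi}\,\gamma\,\Gamma(\gamma)\av{|A_b|^{-\gamma}}=\frac1{\kappa_p\cos\frac{\pi\gamma}2}.
\end{equation}
Inserting $\kappa_p$ from Eq.~\eqref{kappa} and using the reflection formula, we find
\begin{equation}
\av{A_e^\gamma}\av{|A_b|^{-\gamma}}=\frac1\gamma\tan\frac{\pi\gamma}2 .
\end{equation}
With Eqs.~\eqref{g} and \eqref{lim}, this proves Eq.~\eqref{amp} for finite $p$.

For $p=\infty$, let $H_b,H_b',H_e$ be the maxima of the absolute values of the same three paths. The event in Eq.~\eqref{gexc} becomes $\max\{\sqrt{u/(1-u)}\,H_b',\sqrt{1-y}\,H_b\}<\sqrt y\,H_e$. Domination follows from $\Pr(H_b<\eta)\le C\eta^2$, which holds because the two-point density of the bridge is bounded. The limit in Eq.~\eqref{lim} becomes $\frac2\pi\av{H_e}\av{H_b^{-1}}$. By scaling, $\sqrt{2/\pi}\av{H_e}=n(\max|e|>1)=1$. Similarly $\sqrt{2/\pi}\av{H_b^{-1}}$ is the Green function at the origin of Brownian motion killed at $\pm1$, which is $1$. Therefore $S_\infty(\tau)=1-2\sqrt\tau+o(\sqrt\tau)$.

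We can now test the Gaussian hypothesis. Suppose that $m_p$ is a Gaussian process. Then $\int_0^1m_p\,\dd t=\lambda_p-\lambda_2$ is jointly Gaussian with $\B=m_p-m_p(0)$, and it is uncorrelated with $\B$ by stationarity. Being both independent of $\B$ and a function of $\B$, it is constant, and it vanishes by symmetry. Thus $c_p=c_2$, which forces $p=2$ by Eq.~\eqref{bounds}.

Finally, Eq.~\eqref{gauss} would give $S_p(\tau)=1-\frac2\pi\sqrt{\tau/c_p}+o(\sqrt\tau)$. By Eq.~\eqref{amp} this requires
\begin{equation}
c_p=c_p^*\coloneqq\left(\frac\gamma2\cot\frac{\pi\gamma}2\right)^2 .
\end{equation}
The quantity $c_p^*$ increases strictly with $p$, with $c_2^*=\frac1{12}$ and $c_3^*=\frac{3+2\sqrt2}{64}>c_\infty$. By Eq.~\eqref{bounds}, Eq.~\eqref{gauss} therefore fails for $p<2$ and for $p\ge3$, the minimax case included.

\section{Conclusions}

We have extended the exact solution of the matching problem on the circumference from $p=2$ and $p=\infty$ to every $p\ge1$. The optimal shift is never computed for a given instance. Its distribution follows from the sign of an additive functional of a Brownian loop, which leads to Eq.~\eqref{ode}.

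The correlation function of the displacement depends on $p$ only through $c_p$, as proposed in Ref.~\cite{CS}. The constant $c_p$ is given by Eq.~\eqref{cp}, is monotone on each side of $p=2$, and is confined to the narrow interval \eqref{bounds}. The sign correlation function is not given in general by the Gaussian formula. The amplitude of its $\sqrt\tau$ term decreases strictly from $8/\pi$ at $p=1$ to $2$ at $p=\infty$. Together with Eq.~\eqref{stieltjes}, this describes the dependence on $p$ noticed in Ref.~\cite{BCS}.

For general $p$ our formulas for $\av{\mathfrak e_p}$ and $c_p$ are quadratures of the solution of Eq.~\eqref{ode}, and we have not reduced them to elementary constants. For $2<p<3$ we have shown that the field is not Gaussian, but we have not separately excluded Eq.~\eqref{gauss}.

\appendix

\section{Continuum limit of the optimal matching}\label{app:limit}

Order the points $y_j$ in $[0,1)$ and extend both families by $x_{i+N}=x_i+1$ and $y_{j+N}=y_j+1$. Lifting each edge along a shortest arc turns a matching into a bijection of $\mathbb Z$ that commutes with translation by $N$. If two consecutive indices have their images in the wrong order, we exchange the images periodically. By convexity this does not increase the cost, and it removes one inversion per period. The procedure ends with a shift $i\mapsto i+\ell$. Conversely, the lifted cost of a shift is at least its geodesic cost. It is thus enough to minimise over $\ell\in\mathbb Z$, for all $1\le p\le\infty$ (see also Refs.~\cite{BCS,Delon}). In case of ties we take any optimal $\ell$. The statements about displacements refer to this ordered matching.

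Let $\B_N(t)\coloneqq\sqrt N(y_{\lceil Nt\rceil}-x_{\lceil Nt\rceil})$. The rescaled displacement is
\begin{equation}
\sqrt N\big(y_{\lceil Nt\rceil+\ell}-x_{\lceil Nt\rceil}\big)=\B_N\Big(t+\frac\ell N\Big)+\frac\ell{\sqrt N},
\end{equation}
and $\ell/\sqrt N$ minimises $\|\B_N+\lambda\|_{L^p}$ over $\lambda\in\mathbb Z/\sqrt N$. In particular $|\ell|/\sqrt N\le\sup|\B_N|+N^{-1/2}$.

The uniform quantile process $\B_N$ converges in law to $\B$, and we may realise the convergence almost surely in the uniform norm \cite{SW}. Every limit point of $\ell/\sqrt N$ then minimises $\|\B+\lambda\|_{L^p}$, and so equals $\lambda_p$. Since $\ell/N\to0$, the displacement converges uniformly to $m_p$. The Dvoretzky--Kiefer--Wolfowitz inequality gives Gaussian tails for $\sup|\B_N|$, uniformly in $N$, so the moments of the displacement and of the cost converge. The sign correlations converge because $m_p(t)\ne0$ almost surely.

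\section{Brownian excursions and Feynman--Kac formulas}\label{app:facts}

We normalise It\^o's measure by $n(\zeta\in\dd T)=(2\pi T^3)^{-1/2}\dd T$. Given $\zeta=T$, the excursion is a rescaled standard excursion with a uniform sign \cite{RY}. The endpoints $u<\tau<u'$ of the excursion of $\B$ that straddles $\tau$ have density
\begin{equation}\label{straddle}
\frac1{2\pi}\,u^{-1/2}(u'-u)^{-3/2}(1-u')^{-1/2}.
\end{equation}
Given the endpoints, the three pieces of the path are independent. They are a bridge, an excursion with uniform sign, and a bridge. Vervaat's theorem states that a bridge, shifted cyclically to start at its minimum, is a standard excursion \cite{Vervaat}.

Let $q(x)=z+s|x|^p+ikf(x)$, with $z>0$, $s\ge0$ and $k\in\mathbb R$, and let $W(\omega)=\exp(-\frac12\int_0^\zeta q(\omega)\,\dd t)$. The equation $\psi''=q\psi$ on $x\geq0$ has a unique bounded solution with $\psi(0)=1$. It is the mean of $W$ for Brownian motion started at $x$ and stopped at $0$, so that $|\psi(x)|\le\e^{-\sqrt z\,x}$. With $w=-\psi'(0)$, $x\ge0$ and $h\ge0$ of polynomial growth,
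\begin{equation}\label{FK}
\begin{gathered}
n(1-W)=\re w,\qquad
n\left(W\int_0^\zeta h(e)\,\dd t;\ e>0\right)=\int_0^\infty h\,\psi^2\,\dd x,\\
\PP_{0,x}(W)=\PP_{x,0}(W)=\frac{\psi(x)}{\re w},\qquad
\PP_{x,x}(W;\ \text{$\omega$ visits $0$})=\frac{\psi(x)^2}{\re w}.
\end{gathered}
\end{equation}
Replacing $x$ by $-x$ conjugates the last two formulas. These are the Feynman--Kac formulas in excursion form \cite{JPY}. They extend from positive to complex potentials by analytic continuation in the coefficient of $|x|^{p-1}$, separately on each half-line. The Wronskian of the solutions decaying at $\pm\infty$ is $w+\bar w$, which accounts for $\re w$. For two such potentials, integrating $(\psi_1'\psi_2-\psi_1\psi_2')'$ gives
\begin{equation}\label{wronsk}
w_1-w_2=\int_0^\infty(q_1-q_2)\,\psi_1\psi_2\,\dd x .
\end{equation}

By scaling and the formula $\int_0^\infty(1-\cos x)x^{-1-\gamma}\dd x=\gamma^{-1}\Gamma(1-\gamma)\cos\frac{\pi\gamma}2$, we have, for $k>0$,
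\begin{equation}\label{kappa}
n(1-\cos kA)=\kappa_pk^\gamma,\qquad\kappa_p=\sqrt{\frac2\pi}\,\Gamma(1-\gamma)\cos\frac{\pi\gamma}2\,\av{A_e^\gamma} .
\end{equation}
Since $1-\e^{-u}\cos v\ge\frac12(1-\cos v)$ for $u\ge0$, it follows that, for $s=0$ and all $z>0$,
\begin{equation}\label{lower}
\re w\ge\tfrac12\kappa_pk^\gamma .
\end{equation}

If $\mathsf W$ is a Brownian motion, then $|\mathsf W|^\beta/\beta$, read in the clock $\int|\mathsf W|^{p-1}\dd t$, is a reflected Bessel process of dimension $2-2\gamma$. Its excursions of given duration are Bessel bridges of dimension $2+2\gamma$ \cite{BY,PY}. The process $X$ of Section~\ref{sec:mono} is therefore a constant times the power $2\gamma$ of a standard Bessel bridge of that dimension.

Section~\ref{sec:mono} uses two further facts. First, symmetric unimodal laws are closed under mixtures, convolutions and weak limits, and a symmetric infinitely divisible law whose L\'evy density is nonincreasing on $(0,\infty)$ is unimodal \cite{Sato}. Second, if a density on $\mathbb R^j$ satisfies the lattice condition $P(x\vee y)P(x\wedge y)\ge P(x)P(y)$, then nondecreasing functions are nonnegatively correlated under it. This is the FKG inequality \cite{FKG,KR}.

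\end{document}
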